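\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\bs{m}}
\newcommand{\s}{\bs{s}}
\newcommand{\uu}{\bs{u}}
\newcommand{\vv}{\bs{v}}
\newcommand{\ww}{\bs{w}}
\newcommand{\zz}{\bs{z}}
\newcommand{\qq}{\bs{q}}
\newcommand{\hh}{\bs{h}}
\newcommand{\g}{\bs{g}}
\newcommand{\ff}{\bs{f}}
\newcommand{\pp}{\bs{p}}
\newcommand{\nn}{\bs{n}}
\newcommand{\je}{\bs{j}_e}
\newcommand{\om}{\bs{\omega}}
\newcommand{\ph}{\bs{\varphi}}
\newcommand{\hd}{\bs{h}_{\mathrm d}}
\newcommand{\cex}{c_{\mathrm{ex}}}
\newcommand{\Hs}{\mathcal{H}_s}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
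\newcommand{\dt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The long-time limit of the spin-diffusion model]{The long-time limit of the
spin-diffusion model in micromagnetics: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Fratta, J\"ungel, Praetorius, and Slastikov proved that the spin-diffusion
Landau--Lifshitz--Gilbert system reduces, when the spin relaxes fast, to the
Landau--Lifshitz--Gilbert equation coupled with a stationary spin equation, and
that the reduced system has the weak-strong uniqueness property. We give short,
self-contained proofs of both theorems. The limit is identified through one
comparison estimate, which also yields strong convergence of the spin
accumulation. Uniqueness follows by testing the weak solution with the angular
velocity of the strong one. No smoothing of the weak solution and no derivative
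estimates from elliptic regularity theory are needed, so both theorems hold on
Lipschitz domains with a bounded measurable diffusion coefficient.

\smallskip
\noindent\emph{Mathematics Subject Classification.} 35Q60, 35B25, 35A02, 35D30.
\end{abstract}

\maketitle

\section{Introduction and physical motivations}

An electric current that crosses a ferromagnet carries spin, and this spin exerts
a torque on the magnetization. The effect is used to write information in
magnetic memories. In the model of \textsc{Zhang}, \textsc{Levy}, and
\textsc{Fert} \cite{ZLF}, extended to three dimensions by
\textsc{Garc\'ia-Cervera} and \textsc{Wang} \cite{GW}, the spin accumulation
diffuses through the sample and acts on the magnetization as an additional field.
The spin relaxes in picoseconds, while the magnetization moves in nanoseconds.
It was therefore proposed in \cite{ZLF} to regard the spin as being in
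equilibrium at each instant. A rigorous justification was given by
\textsc{Di Fratta}, \textsc{J\"ungel}, \textsc{Praetorius}, and
\textsc{Slastikov} \cite{DJPS}. Our purpose is to simplify their proofs.

\subsection{The spin-diffusion Landau--Lifshitz--Gilbert system}
Let $\Om\subset\RR^3$ be the sample, $\m:\Om\times\RR_+\to\St$ the magnetization,
and $\s:\Om\times\RR_+\to\RR^3$ the spin accumulation. In the scaling of
\cite{DJPS}, the Landau--Lifshitz--Gilbert (LLG) equation and the spin equation
form the system SDLLG:
\begin{align}
 \dt\m&=-\m\times\big(\cex\Delta\m+\pp[\m]+j_0\s+\ff\big)+\alpha\,\m\times\dt\m,
 \label{eq:llg}\\
 \eps\,\dt\s&=\operatorname{\mathbf{div}}\mathcal J(\nabla\s,\m)
   -\gamma_1\s-\gamma_2\,\s\times\m, \label{eq:spin}
\end{align}
with $\partial_{\nn}\m=\partial_{\nn}\s=0$ on $\partial\Om$ and initial data
$\m^*$, $\s^*$. The spin current is
\[
 \mathcal J(\nabla\s,\m):=D_0\big[\nabla\s-\beta\beta'(\nabla\s\cdot\m)\otimes\m\big]
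 -\frac\beta2\,\je\otimes\m .
\]
Here $\je$ is the electric current, $D_0$ the diffusion coefficient, and $\ff$ the
applied field. The term
\[
 \pp[\m]:=\mu_0\hd[\m]-\kappa\nabla\phi_{\mathrm{an}}(\m)
\]
collects the demagnetizing and anisotropy fields. The parameter $\eps$ is the
ratio of the two time scales. The system with $\eps=0$ is called SLLG.

\subsection{Contributions of the present work}
The two theorems of \cite{DJPS} say that weak solutions of SDLLG converge to
solutions of SLLG as $\eps\to0$, and that a smooth solution of SLLG is unique
among weak solutions. We prove both, with three changes of method.

\emph{The limit.} In \cite{DJPS}, one extracts a weak limit of the spins, passes
to the limit in each term of \eqref{eq:spin}, and controls a contribution at the
final time. We instead estimate the distance of the spin from a fixed field $\zz$
(Lemma~\ref{lem:comparison}). The choice $\zz=0$ gives the uniform bound, and
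choosing $\zz$ near the stationary solution gives convergence. The convergence is
strong, so the energy inequality passes to the limit as well.

\emph{The relative energy.} The largest saving is here. In \cite{DJPS}, the weak
solution is tested with the full effective field of the smooth solution $\uu$,
damping included. This requires $C^1$ bounds on the demagnetizing field and on the
spin. The computation is carried out on smooth approximations of the weak
solution, and the resulting boundary terms are shown to cancel. We test with the
angular velocity $\om=\uu\times\dt\uu$, which is smooth whatever the fields are.
The estimate then comes from adding three formulas (Lemma~\ref{lem:energy}), and
the fields need only lie in $L^3(\Om)$.

\emph{The dependence of the spin on the magnetization.} The Lipschitz estimate in
\cite{DJPS} relies on higher boundary regularity for elliptic systems. We obtain
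it from a truncation and one weighted test function
(Lemma~\ref{lem:lipschitz}). Consequently, no smoothness of $\partial\Om$, $D_0$,
or $\je$ is required beyond what is assumed for the limit.

\subsection{State of the art}
Weak solutions of LLG exist globally and can fail to be unique \cite{AS}. Weak
solutions of SDLLG were constructed in \cite{GW,Abert}, and a convergent finite
element scheme for SLLG was analyzed in \cite{Ruggeri}. Weak-strong uniqueness for
LLG is due to \textsc{Dumas} and \textsc{Sueur} \cite{DS} in $\RR^3$, and to
\textsc{Di Fratta}, \textsc{Innerberger}, and \textsc{Praetorius} \cite{DIP} in
bounded domains. From these papers and from \cite{DJPS} we take the general plan:
expand the energy of the difference of two solutions and apply Gronwall's lemma.
A related relative energy argument for the stochastic harmonic map heat flow is
given in \cite{LMR}. It uses a bound on $\uu\times\Delta\uu$, which is the angular
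velocity for the deterministic flow.

Our other tools are classical. Lemma~\ref{lem:comparison} follows the
stability-and-consistency pattern of numerical analysis.
Lemma~\ref{lem:lipschitz} combines a Caccioppoli inequality with the truncation
method of \textsc{Stampacchia} \cite{Stampacchia}, in the form used in
\cite[Ch.~2]{LU}. Decoupling a spin system to bound its solution is an idea that
appears, for a different model, in \cite{JNS}.

\subsection{Outline}
Section~\ref{sec:results} contains the definitions and the two theorems.
Section~\ref{sec:limit} treats the limit $\eps\to0$, and Section~\ref{sec:ws}
treats uniqueness. Comparisons with \cite{DJPS} refer to its arXiv version.

\subsection{Notation}
We put $\Om_T:=\Om\times(0,T)$, $V:=H^1(\Om,\RR^3)$, and $X:=L^2(\RR_+,V)$, so that
$X^*=L^2(\RR_+,V^*)$. The norm of $L^p(\Om)$ is $\|\cdot\|_p$, and
$\|\cdot\|:=\|\cdot\|_2$. The bracket $\ip{\cdot}{\cdot}$ is the $L^2(\Om)$ product
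or the pairing of $V^*$ with $V$. We write $\ip{\nabla\m}{\nabla\ph\times\m}$ for
$\sum_i\ip{\partial_i\m}{\partial_i\ph\times\m}$. This equals
$\ip{\nabla\m}{\nabla(\ph\times\m)}$, because
$\partial_i\m\cdot(\ph\times\partial_i\m)=0$. Constants $C$ may change from line
to line and never depend on $\eps$.

\section{Statement of main results}\label{sec:results}

The following hypothesis is in force throughout.

\medskip\noindent\textbf{(H)}
$\Om\subset\RR^3$ is a bounded Lipschitz domain. The constants
$\alpha,\cex,j_0,\mu_0,\gamma_1,\gamma_2$ are positive, and $0<\beta,\beta'<1$.
Moreover, $D_0\in L^\infty(\Om)$ with $D_0\ge\gamma>0$, $\je\in X$,
$\m^*\in H^1(\Om,\St)$, and $\s^*\in V$. Finally, $\kappa\ge0$,
$\phi_{\mathrm{an}}\in C^2(\RR^3)$, and $\ff\in L^2(\RR_+,L^3(\Om))$.

\medskip\noindent
The setting of the proofs in \cite{DJPS} is the case $\kappa=0$, $\ff=0$. To write
\eqref{eq:spin} in weak form, set $B(\m):=I-\beta\beta'\m\otimes\m$ and, for
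$\s,\ph\in V$,
\begin{align*}
 \ip{A[\m]\s}{\ph}&:=\int_\Om\Big(D_0\sum_{i=1}^3B(\m)\partial_i\s\cdot\partial_i\ph
   +(\gamma_1\s+\gamma_2\,\s\times\m)\cdot\ph\Big),\\
 \ip{F[\m]}{\ph}&:=\frac\beta2\int_\Om\m\cdot(\je\cdot\nabla)\ph
   -\frac\beta2\int_{\partial\Om}(\m\cdot\ph)(\je\cdot\nn).
\end{align*}
The functional $F[\m]$ is linear in $\m$ and in $\je$, and it depends on time
through $\je$. The stationary spin equation, including its boundary condition, is
\begin{equation}\label{eq:stat}
 A[\m]\s=F[\m]\quad\text{in }V^*.
\end{equation}

\begin{definition}\label{def:llg}
Let $\hh$ belong to $L^2(\Om_T,\RR^3)$ for all $T>0$. We call
$\m\in L^\infty(\RR_+,H^1(\Om,\St))$ a weak solution of LLG driven by $\hh$ if,
for all $T>0$, we have $\m\in H^1(\Om_T)$, $\m(0)=\m^*$,
\begin{equation}\label{eq:weak}
 \int_0^T\ip{\dt\m}{\ph}=\int_0^T\Big(\ip{\alpha\dt\m-\hh}{\ph\times\m}
   +\cex\ip{\nabla\m}{\nabla\ph\times\m}\Big)
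\end{equation}
for every $\ph\in H^1(\Om_T,\RR^3)$, and
\begin{equation}\label{eq:energy}
 \frac\cex2\|\nabla\m(T)\|^2+\alpha\int_0^T\|\dt\m\|^2
 \le\frac\cex2\|\nabla\m^*\|^2+\int_0^T\ip{\hh}{\dt\m}.
\end{equation}
\end{definition}

We use the representative of $\m$ that is continuous in time with values in
$L^2(\Om)$. Then $\m(t)$ is bounded in $V$ over all $t\ge0$.

\begin{definition}\label{def:systems}
A pair $(\m_\eps,\s_\eps)$ is a weak solution of SDLLG if $\m_\eps$ is a weak
solution of LLG driven by $\pp[\m_\eps]+j_0\s_\eps+\ff$, while $\s_\eps\in X$,
$\dt\s_\eps\in X^*$, and
\begin{equation}\label{eq:weakspin}
 \eps\,\dt\s_\eps+A[\m_\eps]\s_\eps=F[\m_\eps]\quad\text{in }X^*,
 \qquad\s_\eps(0)=\s^*.
\end{equation}
A weak solution of SLLG is a weak solution $\m$ of LLG driven by
$\pp[\m]+j_0\Hs[\m]+\ff$, where $\Hs[\m]$ denotes the solution of \eqref{eq:stat}
at each time.
\end{definition}

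These are the notions of \cite{DJPS}. Its energy inequality for SDLLG keeps the
magnetostatic energy on the left-hand side, which is equivalent to
\eqref{eq:energy} by \eqref{eq:W} below.

\begin{theorem}\label{thm:limit}
Assume {\rm(H)}. For every $\m\in H^1(\Om,\St)$ and every value of the current in
$V$, equation \eqref{eq:stat} has exactly one solution $\Hs[\m]\in V$.

Let $(\m_\eps,\s_\eps)$ be weak solutions of SDLLG. Every sequence $\eps\to0$ has a
subsequence along which
\begin{alignat*}{2}
 \m_\eps&\rightharpoonup\m_0&\quad&\text{weakly in }H^1(\Om_T)\text{ for all }T>0,\\
 \s_\eps&\to\Hs[\m_0]&&\text{strongly in }L^2(\RR_+,H^1(\Om)),
\end{alignat*}
where $\m_0\in L^\infty(\RR_+,H^1(\Om,\St))$ is a weak solution of SLLG. In
particular, $\m_\eps\rightharpoonup\m_0$ weakly in
$L^2_{\mathrm{loc}}(\RR_+,H^1(\Om))$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:limit} contains \cite[Theorem~1]{DJPS}, read in accordance with
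its proof. That proof passes to a subsequence, and it places $\m_0$ in
$L^\infty(\RR_+,H^1)$; the space $L^2(\RR_+,H^1)$ printed in the statement contains
no unit vector field. The strong convergence of $\s_\eps$ and the energy inequality
for $\m_0$ are additional conclusions.
\end{remark}

\begin{theorem}\label{thm:ws}
Assume {\rm(H)}, and let $\uu$ and $\m$ be weak solutions of SLLG with the same
initial datum. If $\uu\in C^2(\overline{\Om_T})$ for some $T>0$, then $\m=\uu$
a.e.\ in $\Om_T$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2]{DJPS}, where $\partial\Om$, $D_0$, and $\uu$ are
smooth. If such a $\uu$ exists, the two theorems together show that the whole
family $(\m_\eps)$ converges to $\uu$ on $\Om_T$.
\end{remark}

We use the following standard facts. The embedding $V\subset L^6(\Om)$ and the
trace $V\to L^4(\partial\Om)$ are continuous. The embedding $V\subset L^3(\Om)$ and
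the trace $V\to L^2(\partial\Om)$ are compact. The field $\hd[\m]$ is obtained by
applying the Fourier multiplier $-\xi\otimes\xi/|\xi|^2$ to the extension of $\m$
by zero. Hence $\hd$ is bounded and self-adjoint on $L^2(\Om)$. It is also bounded
on $L^3(\Om)$, since the Riesz transforms are bounded on $L^p(\RR^3)$ for
$1<p<\infty$ \cite[Ch.~II--III]{Stein}. For $\St$-valued fields, therefore,
\begin{equation}\label{eq:p}
 \|\pp[\m]-\pp[\uu]\|\le C\|\m-\uu\|,\qquad\|\pp[\uu]\|_3\le C .
\end{equation}
The energy
$\mathcal W(\m):=\kappa\int_\Om\phi_{\mathrm{an}}(\m)-\frac{\mu_0}2\ip{\hd[\m]}{\m}$
is bounded on such fields, and for $\m\in H^1(\Om_T,\St)$ the chain rule gives
\begin{equation}\label{eq:W}
 \int_0^T\ip{\pp[\m]}{\dt\m}=\mathcal W(\m(0))-\mathcal W(\m(T)).
\end{equation}

\section{From SDLLG to SLLG: proof of Theorem~\ref{thm:limit}}\label{sec:limit}

\noindent\textbf{Step 1 (The stationary equation).}
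For $|\m|=1$, the eigenvalues of $B(\m)$ are $1$ and $1-\beta\beta'$, and
$(\s\times\m)\cdot\s=0$. Put $\nu:=\min\{\gamma(1-\beta\beta'),\gamma_1\}$. For
$\St$-valued $\m,\uu$ and for $\s,\ww\in V$, we have
\begin{gather}
 \ip{A[\m]\s}{\s}\ge\nu\|\s\|_V^2,\qquad\|A[\m]\s\|_{V^*}\le C\|\s\|_V,
 \label{eq:A}\\
 \|(A[\m]-A[\uu])\s\|_{V^*}\le C\big\||\m-\uu|\,(|\s|+|\nabla\s|)\big\|,
 \label{eq:dA}\\
 \|F[\ww]\|_{V^*}\le C\|\je\|_V\big(\|\ww\|_3+\|\ww\|_{L^2(\partial\Om)}\big).
 \label{eq:F}
\end{gather}
The last bound is H\"older's inequality with exponents $(3,6,2)$ in $\Om$ and
$(2,4,4)$ on $\partial\Om$. By the Lax--Milgram lemma, \eqref{eq:stat} is uniquely
solvable, and
\begin{equation}\label{eq:Hs}
 \|\Hs[\m]\|_V\le\nu^{-1}\|F[\m]\|_{V^*}\le C\|\je\|_V .
\end{equation}
For $\m\in L^\infty(\RR_+,H^1(\Om,\St))$, the same lemma applied in $X$ shows that
$\Hs[\m]\in X$.

\medskip\noindent\textbf{Step 2 (Uniform estimates).}
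The next lemma is the only use we make of the time-dependent spin equation.

\begin{lemma}\label{lem:comparison}
For every $\zz\in C_c^1((0,\infty),V)$,
\[
 \|\s_\eps-\zz\|_X\le C\Big(\sqrt\eps\,\|\s^*\|+\eps\|\dt\zz\|_{X^*}
  +\|F[\m_\eps]-A[\m_\eps]\zz\|_{X^*}\Big).
\]
\end{lemma}

\begin{proof}
The difference $\ww:=\s_\eps-\zz$ satisfies $\ww(0)=\s^*$ and
\[
 \eps\,\dt\ww+A[\m_\eps]\ww=\bs r:=F[\m_\eps]-A[\m_\eps]\zz-\eps\,\dt\zz .
\]
Test with $\ww$ on $(0,T)$, drop the term $\frac\eps2\|\ww(T)\|^2\ge0$, and let
$T\to\infty$. By \eqref{eq:A}, we get
$\nu\|\ww\|_X^2\le\frac\eps2\|\s^*\|^2+\|\bs r\|_{X^*}\|\ww\|_X$. Young's
inequality gives the claim.
\end{proof}

Taking $\zz=0$ shows that $(\s_\eps)_{\eps\le1}$ is bounded in $X$. Then
\eqref{eq:energy}, \eqref{eq:W}, and Young's inequality give, for all $T$,
\[
 \frac\cex2\|\nabla\m_\eps(T)\|^2+\frac\alpha2\int_0^T\|\dt\m_\eps\|^2
 \le C+\frac1{2\alpha}\int_0^\infty\|j_0\s_\eps+\ff\|^2\le C .
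\]
By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence of $(\m_\eps)$
converges to some $\m_0$ in $C([0,T],L^2(\Om))$ for all $T$, and a.e.\ in
$\Om\times\RR_+$. By the bound above, the convergence is also weak in $H^1(\Om_T)$,
and $\m_\eps(t)\rightharpoonup\m_0(t)$ in $V$ for every $t$. Thus
$\m_0\in L^\infty(\RR_+,H^1(\Om,\St))$ and $\m_0(0)=\m^*$.

\medskip\noindent\textbf{Step 3 (Passage to the limit).}
Let $\s_0:=\Hs[\m_0]$, and fix $\zz\in C_c^1((0,\infty),V)$. By \eqref{eq:dA} and
dominated convergence, $A[\m_\eps]\zz\to A[\m_0]\zz$ in $X^*$. For
$\ww=\m_\eps(t)-\m_0(t)$, the bracket in \eqref{eq:F} is uniformly bounded, and it
tends to zero by compactness. Dominated convergence thus also gives
$F[\m_\eps]\to F[\m_0]=A[\m_0]\s_0$ in $X^*$. Lemma~\ref{lem:comparison} now yields
\[
 \limsup_{\eps\to0}\|\s_\eps-\zz\|_X\le C\|A[\m_0](\s_0-\zz)\|_{X^*}
 \le C\|\s_0-\zz\|_X .
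\]
Since the admissible $\zz$ are dense in $X$, it follows that $\s_\eps\to\s_0$ in
$X$.

By \eqref{eq:p}, the driving fields $\pp[\m_\eps]+j_0\s_\eps+\ff$ therefore converge
strongly in $L^2(\Om_T)$. So do $\ph\times\m_\eps$ and $\nabla\ph\times\m_\eps$, by
dominated convergence, for each $\ph\in H^1(\Om_T)$. Hence every product in
\eqref{eq:weak} and on the right-hand side of \eqref{eq:energy} converges, having
one weakly and one strongly convergent factor. The left-hand side of
\eqref{eq:energy} is weakly lower semicontinuous. So $\m_0$ is a weak solution of
SLLG.\qed

\section{Weak-strong uniqueness: proof of Theorem~\ref{thm:ws}}\label{sec:ws}

\subsection{A Lipschitz estimate for the spin}
Time is fixed in this subsection.

\begin{lemma}\label{lem:lipschitz}
Let $\uu\in W^{1,\infty}(\Om,\St)$, $\m\in H^1(\Om,\St)$, and $\je\in V$. Then
\[
 \|\Hs[\m]-\Hs[\uu]\|_V\le C\|\je\|_V\|\m-\uu\|_V,
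\]
where $C$ depends only on $\Om$, the coefficients, and an upper bound for
$\|\nabla\uu\|_\infty$.
\end{lemma}

\begin{proof}
By linearity in $\je$, we may assume $\|\je\|_V=1$. Write $\s:=\Hs[\uu]$,
$\vv:=\m-\uu$, and $B:=B(\uu)$. Since
$A[\m](\Hs[\m]-\s)=F[\vv]-(A[\m]-A[\uu])\s$, the bounds
\eqref{eq:A}--\eqref{eq:F} reduce the lemma to
\begin{equation}\label{eq:goal}
 \|\s\|_\infty\le C\qquad\text{and}\qquad\big\||\vv|\nabla\s\big\|\le C\|\vv\|_V .
\end{equation}
By the divergence theorem,
$F[\uu]=-\frac\beta2\big((\operatorname{div}\je)\uu+(\je\cdot\nabla)\uu\big)$. In
view of \eqref{eq:Hs}, the field $\bs b:=F[\uu]-\gamma_1\s-\gamma_2\,\s\times\uu$
satisfies $\|\bs b\|\le C$, and
\begin{equation}\label{eq:elliptic}
 \int_\Om D_0\sum_iB\,\partial_i\s\cdot\partial_i\ph=\int_\Om\bs b\cdot\ph
 \qquad\text{for all }\ph\in V.
\end{equation}

For the first bound in \eqref{eq:goal}, fix a unit vector $\bs e$ and put
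$\zeta:=\bs e\cdot B\s$. Taking $\ph=\eta\bs e$ in \eqref{eq:elliptic} gives the
scalar equation
\[
 \int_\Om(D_0\nabla\zeta\cdot\nabla\eta+\zeta\eta)
 =\int_\Om\big(G\cdot\nabla\eta+(\bs b\cdot\bs e+\zeta)\eta\big),
 \qquad G_i:=D_0\,\bs e\cdot(\partial_iB)\s,
\]
in which $\|G\|_6+\|\bs b\cdot\bs e+\zeta\|\le C$. For $k\ge0$, choose
$\eta=(\zeta-k)_+$ and let $\mu(k):=|\{\zeta>k\}|$. The inequalities of H\"older and
Sobolev give $\|\eta\|_{H^1}^2\le C\mu(k)^{1/3}\|\eta\|_{H^1}$. Hence
$y(k):=\int_\Om(\zeta-k)_+=\int_k^\infty\mu$ satisfies
\[
 y(k)\le\mu(k)^{5/6}\|\eta\|_6\le C\mu(k)^{7/6}=C(-y'(k))^{7/6}
 \quad\text{for a.e.\ }k.
\]
So $(y^{1/7})'\le-1/C$ as long as $y>0$. Since $y(0)\le C$, the function $y$
vanishes at some level $k\le C$, which means $\zeta\le C$. As $\bs e$ is arbitrary
and $B^{-1}$ is bounded, $\|\s\|_\infty\le C$.

Now $\vv$ and $\s$ both lie in $V\cap L^\infty$, so we may take $\ph=|\vv|^2\s$ in
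\eqref{eq:elliptic}. This gives
\[
 \nu\big\||\vv|\nabla\s\big\|^2
 \le C\big\||\vv|\nabla\s\big\|\,\|\nabla\vv\|+C\|\vv\|_4^2,
\]
and the second bound in \eqref{eq:goal} follows.
\end{proof}

\begin{remark}
If $\partial\Om$ and $D_0$ are smooth, as in \cite[Theorem~2]{DJPS}, the last two
paragraphs can be skipped. The $H^2$ estimate for the Neumann problem
\eqref{eq:elliptic} \cite[Theorem~4.18]{McLean} gives $\|\s\|_{H^2}\le C$, and then
\eqref{eq:goal} follows from Sobolev's embedding and
$\||\vv|\nabla\s\|\le\|\vv\|_6\|\nabla\s\|_3$.
\end{remark}

\subsection{The energy estimate}
The next lemma concerns LLG alone, and the two driving fields need not be related.

\begin{lemma}\label{lem:energy}
Let $\m$ and $\uu$ be weak solutions of LLG with the same initial datum, driven by
$\hh$ and $\g$, respectively. Suppose that $\uu\in C^2(\overline{\Om_T})$ and
$\g\in L^2(0,T;L^3(\Om))$. Then $\vv:=\m-\uu$ satisfies
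\[
 \|\vv(t)\|_V^2\le C\int_0^t\Big(\|\hh-\g\|^2+(1+\|\g\|_3^2)\|\vv\|_V^2\Big),
 \qquad0\le t\le T,
\]
where $C$ depends only on $\alpha$, $\cex$, $\Om$, and
$\|\uu\|_{C^2(\overline{\Om_T})}$.
\end{lemma}

\begin{proof}
Let $\om:=\uu\times\dt\uu\in C^1(\overline{\Om_T})$, so that
$\dt\uu=\om\times\uu$. Green's formula in \eqref{eq:weak} shows that
$\dt\uu=\bs K\times\uu$ in $\Om_T$, with $\bs K:=\cex\Delta\uu+\g-\alpha\dt\uu$, and
that $\uu\times\partial_{\nn}\uu=0$ on $\partial\Om$. Since $|\uu|=1$, we infer that
$\partial_{\nn}\uu=0$ and that $\om$ is the part of $\bs K$ orthogonal to $\uu$:
\begin{equation}\label{eq:strong}
 \cex\Delta\uu+\g-\alpha\dt\uu=\om+\lambda\uu,\qquad
 \lambda:=\bs K\cdot\uu,\qquad|\lambda|\le C+|\g| .
\end{equation}
Consider the velocity of $\m$ relative to the rotation $\om$,
\[
 \qq:=\dt\m-\om\times\m=\dt\vv-\om\times\vv .
\]
It satisfies $\om\cdot\qq=\om\cdot\dt\m$ and $\vv\cdot\qq=\vv\cdot\dt\vv$. Also
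$\m\cdot\qq=0$, whence $\uu\cdot\qq=-\vv\cdot\qq$.

We write down three formulas. First, the energy inequality \eqref{eq:energy} for
$\m$, combined with \eqref{eq:weak} for $\ph=\om$, reads
\begin{equation}\label{eq:one}
 \frac\cex2\Big[\|\nabla\m\|^2\Big]_0^t
 \le\int_0^t\Big(\ip{\hh-\alpha\dt\m-\om}{\qq}
   +\cex\ip{\nabla\m}{\nabla(\om\times\m)}\Big).
\end{equation}
Second, because $\partial_{\nn}\uu=0$, the increment of $\ip{\nabla\uu}{\nabla\m}$
between two times $\tau$ and $\tau'$ equals
\[
 \ip{\nabla\uu(\tau')-\nabla\uu(\tau)}{\nabla\m(\tau)}
 -\ip{\Delta\uu(\tau')}{\m(\tau')-\m(\tau)} .
\]
So this function is absolutely continuous, with derivative
$\ip{\nabla\dt\uu}{\nabla\m}-\ip{\Delta\uu}{\dt\m}$. As
$\|\nabla\vv\|^2-\|\nabla\m\|^2=\|\nabla\uu\|^2-2\ip{\nabla\uu}{\nabla\m}$, we obtain
\begin{align}
 \frac\cex2\Big[\|\nabla\vv\|^2-\|\nabla\m\|^2\Big]_0^t
 &=\cex\int_0^t\Big(\ip{\Delta\uu}{\dt\m}-\ip{\nabla\vv}{\nabla\dt\uu}\Big)\notag\\
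 &=\cex\int_0^t\Big(\ip{\Delta\uu}{\qq}-\ip{\nabla\uu}{\nabla(\om\times\m)}
   -\ip{\nabla\vv}{\nabla(\om\times\uu)}\Big).\label{eq:two}
\end{align}
Third,
\begin{equation}\label{eq:three}
 \frac\cex2\Big[\|\vv\|^2\Big]_0^t=\cex\int_0^t\ip{\vv}{\qq}.
\end{equation}

Add \eqref{eq:one}--\eqref{eq:three}. The three terms containing $\nabla$ on the
right sum to
$\cex\ip{\nabla\vv}{\nabla(\om\times\vv)}=\cex\ip{\nabla\vv}{\nabla\om\times\vv}$.
By \eqref{eq:strong}, the factor of $\qq$ is
$\hh-\g-\alpha\dt\vv+\lambda\uu+\cex\vv$. Insert $\dt\vv=\qq+\om\times\vv$ and
$\uu\cdot\qq=-\vv\cdot\qq$, and recall that $\vv(0)=0$. The result is
\[
 \frac\cex2\|\vv(t)\|_V^2+\alpha\int_0^t\|\qq\|^2
 \le\int_0^t\Big(\ip{\hh-\g+(\cex-\lambda)\vv-\alpha\,\om\times\vv}{\qq}
   +\cex\ip{\nabla\vv}{\nabla\om\times\vv}\Big).
\]
Young's inequality absorbs $\qq$ into the left-hand side. The lemma follows because
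$\om$ and $\nabla\om$ are bounded and
$\|\lambda\vv\|\le\|\lambda\|_3\|\vv\|_6\le C(1+\|\g\|_3)\|\vv\|_V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ws}}
Let $\hh:=\pp[\m]+j_0\Hs[\m]+\ff$, $\g:=\pp[\uu]+j_0\Hs[\uu]+\ff$, and
$\vv:=\m-\uu$. Put $L(t):=1+\|\je(t)\|_V+\|\ff(t)\|_3$, so that $L\in L^2(0,T)$. By
\eqref{eq:p}, \eqref{eq:Hs}, and Lemma~\ref{lem:lipschitz},
\begin{equation}\label{eq:closing}
 \|\g\|_3\le CL,\qquad\|\hh-\g\|\le CL\|\vv\|_V\qquad\text{a.e.\ in }(0,T).
\end{equation}
Lemma~\ref{lem:energy} gives $\|\vv(t)\|_V^2\le C\int_0^tL^2\|\vv\|_V^2$. Since
$\|\vv\|_V$ is bounded, Gronwall's lemma yields $\vv=0$ on $[0,T]$.\qed

\begin{remark}
The spin equation enters only through \eqref{eq:closing}. The same proof therefore
applies to LLG driven by any operator $\bs\pi[\m]$ that satisfies
\eqref{eq:closing} along $\uu$ with some $L\in L^2(0,T)$. This includes the general
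operators of \cite[Section~4.2]{DJPS}, whose bounds are used there uniformly on
$[0,T]$.
\end{remark}

\end{document}
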